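# The exact Moyal square of a Gelfand–Shilov space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soloviev proved that $S^\beta_\alpha$ is closed under a nondegenerate Moyal product exactly when $\alpha\ge\beta$. We show that, for all indices, the products span $S^{\min(\alpha,\beta)}_{\max(\alpha,\beta)}$. Two products always suffice to represent an element. One product suffices exactly when $\min(\alpha,\beta)\ge1/2$, which is also the threshold for the existence of zero products. We also determine which spaces $S^b_a$ are algebras, for every Poisson tensor and without the moderate growth assumption.

## 1. Introduction

For a real antisymmetric $d\times d$ matrix $\theta$, the Moyal product on the Schwartz space $\mathcal S(\mathbb R^d)$ is
$$f\star g(x)=(2\pi)^{-2d}\iint \hat f(\xi)\hat g(\eta)\,e^{ix\cdot(\xi+\eta)-\frac i2\xi\cdot\theta\eta}\,d\xi\,d\eta .\tag{1.1}$$

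Call a sequence $1=a_0\le a_1\le\cdots$ *admissible* if it is log-convex and $a_{k+1}\le H^{k+1}a_k$ for some $H$. For admissible $a,b$, the space $S^b_a$ is the inductive limit, as $A\to\infty$, of the Banach spaces with norms
$$\|f\|_A=\sup_{x,\mu,\nu}\frac{|x^\mu\partial^\nu f(x)|}{A^{|\mu|+|\nu|}a_{|\mu|}b_{|\nu|}}.$$
The choice $a_k=k!^\alpha$, $b_k=k!^\beta$ gives $S^\beta_\alpha$. This space is nonzero exactly when $\alpha+\beta\ge1$ and $(\alpha,\beta)\ne(0,1),(1,0)$.

### Previous results

**Algebra property.** For invertible $\theta$, Soloviev [1] proved that a nonzero $S^\beta_\alpha$ is a $\star$-algebra if and only if $\alpha\ge\beta$. He later treated sequences of moderate growth, meaning $a_{k+n}\le CH^{k+n}a_ka_n$ and likewise for $b$. For these, $b_n\le C^{n+1}a_n$ gives an algebra [2, 3].

**Factorization.** Toft, Khrennikov, Nilsson and Nordebo [4] proved that every element of $S^\alpha_\alpha$, $\alpha\ge1/2$, is a Moyal product of two elements of that space; see also [5]. These results concern equal indices. For ordinary convolution, $C_c^\infty(\mathbb R^d)$ is spanned by products but contains non-products when $d\ge2$ [6, 7]. In certain Gelfand–Shilov spaces every element is a single convolution [8].

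**Zero divisors.** Qin [9] recently excluded zero divisors for twisted convolution of distributions supported in a common cone. This covers the case $\min(\alpha,\beta)=0$ of Theorem 1(c) below.

### New results

**Theorem 1.** *Let $\theta$ be invertible and $S^\beta_\alpha\neq0$. Put $\mathcal B=S^{\min(\alpha,\beta)}_{\max(\alpha,\beta)}$.*

*(a) We have*
$$\{g_1\star h_1+g_2\star h_2:\ g_i,h_i\in S^\beta_\alpha\}=\mathcal B.$$

*(b) The set of single products $\{g\star h: g,h\in S^\beta_\alpha\}$ equals $\mathcal B$ if and only if $\min(\alpha,\beta)\ge\frac12$.*

*(c) There are nonzero $g,h\in S^\beta_\alpha$ with $g\star h=0$ if and only if $\min(\alpha,\beta)\ge\frac12$.*

Since $S^\alpha_\beta\not\subset S^\beta_\alpha$ for $\alpha<\beta$, part (a) contains Soloviev's criterion. It replaces his inclusion and his counterexamples by one equality.

**Theorem 2.** *Let $a,b$ be admissible, $S^b_a\ne0$ and $\theta\neq0$.*

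*(a) If $\theta$ is singular, $S^b_a$ is closed under $\star$ if and only if, for some $C$,*
$$b_n\le C^{n+1}a_n\qquad(n\ge0).\tag{A}$$

*(b) If $\theta$ is invertible, $S^b_a$ is closed under $\star$ if and only if, for some $C$,*
$$a_nb_m^2\le C^{m+1}a_{2m}b_n\qquad(0\le n\le m).\tag{B}$$

*In both cases the product is then continuous.*

Under moderate growth, (A) and (B) are equivalent, but in general they differ. For $a_k=e^{pk^2}$ and $b_k=e^{qk^2}$ with $p,q>0$, condition (A) says $q\le p$, while (B) says $q\le 2p$. So the known sufficient condition is not necessary, and the answer depends on whether $\theta$ is invertible.

Section 2 proves Theorem 2. Sections 3 and 4 construct the factorizations. Section 5 proves a Titchmarsh-type theorem for $\star$, and Section 6 combines it with a volume count to produce non-products.

### Standard facts

From [10, Ch. IV] we use the following. The space $S^\beta_\alpha$ is invariant under linear changes of variables, and its Fourier image is $S^\alpha_\beta$. If $S^\beta_\alpha\ne0$ and $\beta<1$, it consists of the entire functions satisfying an estimate
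$$|f(x+iy)|\le Ce^{-c|x|^\rho+C|y|^\sigma},\qquad \rho=\frac1\alpha,\quad\sigma=\frac1{1-\beta}.\tag{1.2}$$

We also use two facts about plurisubharmonic (psh) functions [11, §3.2]. A sequence of psh functions on $\mathbb C^d$, locally uniformly bounded above, either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ to a psh function. If $u_j\to u$ in $L^1_{\rm loc}$, *Hartogs' lemma* gives
$$\limsup_j\,\sup_K(u_j-\chi)\le\sup_K(u-\chi)$$
for compact $K$ and continuous $\chi$. Limits of psh functions are always taken in $L^1_{\rm loc}$.

The sign $\lesssim$ denotes inequality up to a factor $C^{1+s}$, where $s$ is the sum of the integer indices involved.

## 2. Proof of Theorem 2

Log-convexity gives
$$a_pa_q\le a_ra_s\quad\text{if }p+q=r+s,\ \max(p,q)\le\max(r,s),\tag{2.1}$$
and likewise for $b$. A *$(k,n)$-word* is a product, in any order, of $k$ operators $x_j$ and $n$ operators $\partial_j$.

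**Lemma 3.** *Let $S^b_a\ne0$.*

*(i) If $\|f\|_A\le1$ and $p$ is a continuous seminorm on $\mathcal S$, then $p(Wf)\lesssim a_kb_n$ for all $(k,n)$-words $W$.*

*(ii) If $f\in\mathcal S$ and $\|\partial^\nu x^\mu f\|_\infty\lesssim a_{|\mu|}b_{|\nu|}$, then $f\in S^b_a$, with bounds depending only on the constants.*

*(iii) (Cf. [12].) If $S^\beta_\alpha\ne0$, $f\in\mathcal S$, $\||x|^kf\|_2\lesssim k!^\alpha$ and $\||\xi|^k\hat f\|_2\lesssim k!^\beta$, then $f\in S^\beta_\alpha$.*

*Proof.* Take $0\ne\varphi\in S^b_a$. The operator identity $j!=\sum_i(-1)^i\binom ji\partial_1^{j-i}x_1^j\partial_1^i$ gives
$$j!\,\|\varphi\|_2^2\le\sum_i\binom ji\|x_1^j\partial_1^i\varphi\|_\infty\|\partial_1^{j-i}\varphi\|_1\lesssim a_jb_j .$$
Move all derivatives in a $(k,n)$-word to the right, or all to the left. For each $j$ this produces at most $\binom kj\binom njj!$ signed $(k-j,n-j)$-words. Also $j!\,a_{k-j}b_{n-j}\lesssim a_kb_n$. This proves (ii), and (i) for the supremum norm. Other seminorms cost a fixed number of extra letters, which admissibility absorbs.

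For (iii), integration by parts gives
$$\|x^\mu\partial^\nu f\|_2^2\le\sum_\gamma\binom\nu\gamma\binom{2\mu}\gamma\gamma!\,\|\partial^{2\nu-\gamma}f\|_2\|x^{2\mu-\gamma}f\|_2\lesssim|\mu|!^{2\alpha}|\nu|!^{2\beta}.$$
Sobolev's inequality finishes the proof. ∎

### Sufficiency

Put $\Lambda=i\theta/2$ and $D_j=\sum_k\Lambda^{jk}\partial_k$. Besides Leibniz's rule, (1.1) gives
$$x_j(f\star g)=x_jf\star g-f\star D_jg=f\star x_jg+D_jf\star g,\tag{2.2}$$
$$D_j(f\star g)=x_jf\star g-f\star x_jg.\tag{2.3}$$

We apply a word to $f\star g$ one letter at a time, choosing a rule separately for each term. This produces exponentially many terms $W'f\star W''g$ with exponentially bounded coefficients. Each is estimated by Lemma 3(i) and $\|F\star G\|_\infty\le\|\hat F\|_1\|\hat G\|_1$. In (2.2) we always choose the form that puts the new derivative on a factor carrying the smaller number of derivatives.

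Assume (A). Apply $n$ derivatives by Leibniz's rule, and then $k$ coordinates. Consider a term in which $j$ of the coordinates have produced derivatives. Its two derivative counts have sum $n+j$, and neither exceeds $\max(n,\lceil (n+j)/2\rceil)\le\max(n,j)$. By (2.1) the term is
$$\lesssim a_{k-j}b_jb_n\lesssim a_kb_n.$$
Thus (A) is sufficient for every $\theta$.

Now assume (B), with $\theta$ invertible. Apply the $k$ coordinates first. A term with $j$ derivatives has derivative counts $m=\lfloor j/2\rfloor$ and $\lceil j/2\rceil$. Next apply $n$ derivatives, using (2.3) for $l=\min(m,n)$ of them and Leibniz's rule for the rest. By (2.1), each resulting term is
$$\lesssim a_{k-2m+l}\,b_m\,b_{m+n-l}\le a_k\,\frac{a_l\,b_m\,b_{m+n-l}}{a_{2m}}\lesssim a_kb_n .$$
The last step uses (B) for the pair $(n,m)$ if $n\le m$, and for $(m,m)$ otherwise. Lemma 3(ii) now applies.

These bounds are uniform on the unit balls of the norms $\|\cdot\|_A$, so the product is separately continuous. On an (LB)-space this implies joint continuity.

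### Necessity

Suppose $S^b_a$ is closed under $\star$. Apply Baire's theorem to the closed sets $\{(f,g):\|f\star g\|_L\le L\}$. With bilinearity, it gives for each $A$ an $A'$ such that $\|f\star g\|_{A'}\le C\|f\|_A\|g\|_A$.

Put $w_a(t)=\sup_kt^k/a_k\in[1,\infty]$ and $\pi(y,\xi)\varphi(x)=e^{i\xi\cdot x}\varphi(x-y)$. Fix $0\ne\varphi\in S^b_a$. The binomial formula gives, for a fixed $A$,
$$\|\pi(y,\xi)\varphi\|_A\le Cw_a(|y|)w_b(|\xi|).$$

The function $\chi=\varphi\star\bar\varphi\in S^b_a$ is nonzero, because its integral is $\|\varphi\|_2^2$. For $h=\pi(y,\xi)\chi$ we claim
$$|y|^k|\xi|^n\lesssim a_kb_n\|h\|_{A'}.$$
Choose components $y_r,\xi_s$ of largest modulus and put $P=-i\partial_s$. Then
$$y_r^k\xi_s^n=\sum_{i,l}\binom ki\binom nl(\xi_s-P)^{n-l}(y_r-x_r)^{k-i}\,x_r^iP^l .$$
Apply this to $h$ and take the inner product with $h$. Apart from the binomial coefficients, each term is at most $\|x_r^iP^lh\|_\infty\|x_r^{k-i}P^{n-l}\chi\|_1$. The claim follows.

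If $y=x_1+\theta\xi_2/2=x_2-\theta\xi_1/2$, then (1.1) shows that $\pi(x_1,\xi_1)\varphi\star\pi(x_2,\xi_2)\bar\varphi$ is a unimodular multiple of $\pi(y,\xi_1+\xi_2)\chi$. Hence
$$|y|^k|\xi_1+\xi_2|^n\lesssim a_kb_n\,w_a(|x_1|)w_a(|x_2|)w_b(|\xi_1|)w_b(|\xi_2|).\tag{2.4}$$

Fix a unit vector $e$ with $\theta e\neq0$. For $m\ge1$ put $t=b_m/b_{m-1}$, so that $w_b(t)=t^m/b_m$.

If $\theta$ is singular, take a unit vector $e'\in\ker\theta$. Use (2.4) with $x_1=x_2=0$, $\xi_2=te/2$, $\xi_1=t(e'-e)/2$ and $k=n=m$. The result is (A).

To obtain (B), let $n\le m$ and $s=a_n/a_{n-1}$, with $s=1$ if $n=0$. Then $w_a(s)=s^n/a_n$. If $s>t$, log-convexity gives $a_{2m}/a_n\ge t^{2m-n}\ge b_m^2/b_n$. If $s\le t$, use (2.4) with $k=2m$ and
$$x_1=0,\quad x_2=cs\,\theta e/2,\quad \xi_1=(cs-t)e,\quad\xi_2=te,$$
where $c>0$ is a small constant. This gives $t^{2m}s^n\lesssim a_{2m}b_nw_a(s)w_b(t)^2$, which is (B). ∎

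## 3. An auxiliary entire function

In this section $S^\beta_\alpha\ne0$ and $\beta<1/2$. The exponents in (1.2) then satisfy $0<\rho\le\sigma$, $1\le\sigma<2$ and $(\rho,\sigma)\ne(1,1)$. Put $\kappa=\max(1,\rho)$ and
$$T(t)=\frac{t^\rho-t}{\rho-1},\qquad\text{with }T(t)=t\log t\text{ if }\rho=1.$$
On $[1,\infty)$ this convex function increases from $0$ to $\infty$. As $t\to\infty$, we have $ct\le T(t)\le Ct^\sigma$ and $tT'(t)/T(t)\to\kappa$.

Define $\lambda_k>1$ by $T(\lambda_k)=k$, and set
$$\phi(z)=\prod_{k\ge1}(1-z^2/\lambda_k^2),\qquad \omega(x+iy)=|\phi(x+i\max(1,|y|))|.$$

**Lemma 4.**

*(i) For every zero $\lambda$ of $\phi$, both $|\phi(z)|$ and $|\phi(z)/(z-\lambda)|$ are at most $\omega(z)$. Moreover,*
$$ce^{-C|x|^\rho}\le\omega(x+iy)\le Ce^{-c|x|^\rho+C|y|^\sigma}.$$

*(ii) Locally uniformly as $R\to\infty$,*
$$\frac{\log\omega(Rz)}{T(R)}\to\psi_0(z):=\frac{\pi\operatorname{Re}(|y|-ix)^\kappa}{\sin(\pi\kappa/2)}.$$
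*The Riesz measure $\Delta\psi_0/2\pi$ is the measure $d\mu=\kappa|t|^{\kappa-1}dt$ on $\mathbb R$.*

*(iii) Uniformly for zeros $|\lambda|\le R$, we have $\omega(\lambda)\le e^{o(T(R))}|\phi'(\lambda)|$.*

*Proof.* The counting function of the $\lambda_k$ differs from $T$ by a bounded function, which is $O(t^\varepsilon)$ at $0$. Integration by parts gives, for $|y|\ge1$,
$$\log|\phi(z)|=U(z)+O(\log(2+|z|)),\qquad U(z)=\int_0^\infty\log|1-z^2/t^2|\,dT(t).$$
Put $\zeta=|y|-ix$. Since $\int_0^\infty\log(1+\zeta^2/t^2)\,d(t^\rho)=\pi\zeta^\rho/\sin(\pi\rho/2)$, we have
$$U=\frac\pi{\rho-1}\operatorname{Re}\Big(\frac{\zeta^\rho}{\sin(\pi\rho/2)}-\zeta\Big).$$
For $\rho=1$ this becomes $U=\pi(|y|\log|z|-|x|\arctan|x/y|)$.

In each of the cases $\rho<1$, $\rho=1$, $\rho>1$, these formulas give (ii) and
$$U\le-c|x|^\rho+C|y|^\sigma+C,\qquad U(x+i)\ge-C|x|^\rho-C.$$
All zeros are real, so $|\phi|$ and $|\phi(z)/(z-\lambda)|$ increase with $|y|$. This proves (i).

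For (iii), sum over the other zeros:
$$\log\frac{\omega(\lambda)}{|\phi'(\lambda)|}=\frac12\sum_{\lambda'\ne\lambda}\log\big(1+(\lambda-\lambda')^{-2}\big).$$
The zeros in $[-2R,2R]$ are $cR/T(R)$-separated, so they contribute $O(T(R)/R)$. The others contribute $O(1)$. ∎

The next identity plays the role of the parametrix in [6, 7].

**Lemma 5.** *There are even entire functions with $u_1v_1+u_2v_2=1$ and*
$$|u_i|\le Ce^{-c|x|^\rho+C|y|^\sigma},\qquad |v_i|\le Ce^{C|x|^\rho+C|y|^\sigma}.$$

*Proof.* The product $P_0(z)=\prod_k(1+z^2/(9k^{2\alpha}))$ is $O(e^{C|z|^\rho})$. For $|y|\le2$,
$$|P_0(z)|\ge\prod_k\Big(1+\frac{x^2-4}{9k^{2\alpha}}\Big)\ge ce^{c|x|^\rho}.$$
Choose a power $P$ of $P_0$ such that $1/(\phi P)=O(e^{-|x|^\rho})$ for $1\le|y|\le2$.

Let $G_t$ be the Cauchy integral of $1/(\phi P)$ over the oriented boundary of the strip $|y|<t$. Consider $G_2$ on $|y|<2$ and $G_1$ on $|y|>1$. On the overlap, Cauchy's formula gives $G_2-G_1=1/(\phi P)$. Therefore
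$$u_1=\phi,\qquad v_1=PG_2=\frac1\phi+PG_1,\qquad u_2=-\phi G_1=\frac1P-\phi G_2,\qquad v_2=P$$
are entire and satisfy the identity. The estimates follow because $G_2$ is bounded on $|y|\le3/2$ and $G_1$ is bounded on $|y|\ge3/2$. Finally, replace $v_1$ and $u_2$ by their even parts. ∎

## 4. Construction of factorizations

Let $\theta$ be invertible. After a linear change of variables, $d=2n$, $x=(q,p)$, and $\star$ is the composition of Weyl symbols [13]. Write $F$ for the operator on $L^2(\mathbb R^n)$ with symbol $f$. Then $\|F\|_{HS}=(2\pi)^{-n/2}\|f\|_2$. Also, $f\in\mathcal S$ exactly when the Hermite matrix of $F$ decreases rapidly.

### Reduction to $\alpha\ge\beta$

Let $J$ be the parity operator, $Jv(q)=v(-q)$. The Weyl kernel formula shows that $FJ$ and $JF$ have symbols $\pi^{-n}\hat f(2p,-2q)$ and $\pi^{-n}\hat f(-2p,2q)$. Both operations map $S^\beta_\alpha$ bijectively onto $S^\alpha_\beta$, and $FG=(FJ)(JG)$. So every assertion of Theorem 1 is symmetric in $\alpha$ and $\beta$.

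**From now on $\alpha\ge\beta$.** Then $\alpha\ge1/2$, and $S^\beta_\alpha$ is an algebra by Section 2. Put $\gamma=1/(2\alpha)\le1$.

### Functions of the number operator

As in [4], one factor will be a function of the harmonic oscillator. To retain the smaller index $\beta$, we use commutators.

Let $A_l$ be the annihilation operator, with symbol $z_l=(q_l+ip_l)/\sqrt2$. Put $N=\sum_l A_l^*A_l$ and $\delta_lF=[A_l,F]$. Then $\delta_lF$ has symbol $\partial f/\partial\bar z_l$, and $(A_l-\delta_l/2)F$ has symbol $z_lf$.

**Lemma 6.** *A function $f\in\mathcal S$ lies in $S^\beta_\alpha$ if and only if, for some $c>0$,*
$$\|e^{cN^\gamma}\delta_l^jF\|_{HS}\lesssim j!^\beta\qquad(j\ge0,\ 1\le l\le n).\tag{4.1}$$

*Proof.* Let $f\in S^\beta_\alpha$. The symbol of $N^k\delta_l^jF$ is an exponentially bounded combination of $(i,2k-i+j)$-words applied to $f$, with $i\le2k$. By Lemma 3 and $\alpha\ge\beta$, its $L^2$ norm is $\lesssim k!^{2\alpha}j!^\beta$. For each $B$ there is $c>0$ with $e^{cs^\gamma}\le C\sum_ks^kB^{-k}k!^{-2\alpha}$ for $s\ge0$. Taking $B$ large proves (4.1).

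Conversely, (4.1) and Plancherel's theorem give $\||\xi|^j\hat f\|_2\lesssim j!^\beta$. Also
$$\|A_l^ie^{-cN^\gamma}\|\le\sup_{s\ge0}s^{i/2}e^{-cs^\gamma}\lesssim i!^\alpha.$$
Left multiplication by $A_l$ commutes with $\delta_l$. Expanding $(A_l-\delta_l/2)^kF$ therefore gives $\|z_l^kf\|_2\lesssim k!^\alpha$. Apply Lemma 3(iii). ∎

In this section $\Delta$ denotes the forward difference. Say that a sequence $\Phi$ has *type* $t\in\mathbb R$ if
$$(k+j)^{j/2}|\Delta^j\Phi(k)|\le C^{j+1}j!^\beta e^{tk^\gamma}\qquad(j,k\ge0).$$

**Lemma 7.** *If $\Phi$ has negative type, the symbol of $\Phi(N)$ lies in $S^\beta_\alpha$. If $f\in\mathcal S$ satisfies (4.1) and $\Phi$ has type $c/2$, the symbol of $\Phi(N)F$ lies in $S^\beta_\alpha$.*

*Proof.* Both operators have rapidly decreasing Hermite matrices. For the second, interpolate between (4.1) with $j=0$ and the rapid decrease of the matrix of $F$.

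From $A_l\Phi(N)=\Phi(N+1)A_l$ we get $\delta_l^j\Phi(N)=(\Delta^j\Phi)(N)A_l^j$. The operator $A_l^j$ maps the eigenspace $N=k+j$ into the eigenspace $N=k$, with norm at most $(k+j)^{j/2}$. Also $0\le(k+j)^\gamma-k^\gamma\le j$. So if $\Phi$ has type $t$ and $s$ is fixed,
$$\|e^{sN^\gamma}(\delta_l^j\Phi(N))v\|\lesssim j!^\beta\|e^{(s+t)N^\gamma}v\|.$$

For the first assertion take $s=-t/2$ and note that $e^{tN^\gamma/2}$ is Hilbert–Schmidt. For the second take $s=c/2$ and use Leibniz's rule for $\delta_l$. Lemma 6 applies in both cases. ∎

Below we use $|\Delta^j\Phi(k)|\le\sup_{[k,k+j]}|\Phi^{(j)}|$.

### One product when $\beta\ge1/2$

The sequences $\Phi_\pm(k)=e^{\pm\varepsilon k^\gamma}$ have types $3\varepsilon$ and $-\varepsilon/3$, respectively. For $k\le j$ the required estimate follows from $|\Delta^j\Phi_\pm(k)|\le2^je^{2\varepsilon j}$. For $k>j$, use Cauchy's inequality on discs of radius $k/2$ centred in $[k,2k]$. On these discs $k^\gamma/3\le\operatorname{Re}\zeta^\gamma\le3k^\gamma$, and
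$$(2k)^{j/2}j!\,(2/k)^j\le 2^{3j/2}j!^{1/2}.$$

By Lemma 7, for small $\varepsilon$ the identity $F=\Phi_-(N)\cdot\Phi_+(N)F$ factors $f$ inside $S^\beta_\alpha$.

The projections onto two different Hermite functions have product zero, and their symbols lie in $S^{1/2}_{1/2}\subset S^\beta_\alpha$. This proves the "if" parts of Theorem 1(b) and (c).

### Two products when $\beta<1/2$

Let $\chi$ be even and entire, with $|\chi|\le Ce^{t|x|^\rho+C|y|^\sigma}$. We claim that the entire function $\Phi(\zeta)=\chi(\varepsilon\sqrt\zeta)$ has type $t'$, where $t'=2t\varepsilon^\rho$ if $t>0$ and $t'=t\varepsilon^\rho/2$ if $t<0$.

The case $j=0$ is clear. For $j\ge1$ put $L=j^{1-\beta}\ge\sqrt j$ and $r=L(\sqrt k+L)$. If $\zeta$ is within $r$ of $[k,k+j]$, then $|\zeta-k|\le2r$. For the root with nonnegative real part,
$$|\sqrt\zeta+\sqrt k|\ge\max\big(\sqrt k,\,|\sqrt\zeta-\sqrt k|\big),$$
and hence $|\sqrt\zeta-\sqrt k|\le4L$. Since $L^\rho\le L^\sigma=j$, we obtain $|\Phi(\zeta)|\le C^{j+1}e^{t'k^\gamma}$. Cauchy's inequality and $j!\,r^{-j}\le j^{\beta j}(k+j)^{-j/2}$ prove the claim.

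For small $\varepsilon$, Lemmas 5 and 7 now give
$$F=\sum_{i=1}^2u_i(\varepsilon\sqrt N)\cdot v_i(\varepsilon\sqrt N)F,$$
where all four factors have symbols in $S^\beta_\alpha$. This completes the proof of Theorem 1(a).

## 5. A Titchmarsh theorem for the Moyal product

Here $\theta$ is arbitrary. Let $\mathcal E$ be the Fréchet space of entire functions on $\mathbb C^d$ with $\sup|f|e^{-\varepsilon|z|^2}<\infty$ for every $\varepsilon>0$. It is a known domain of convergence of the Moyal product [14]. For $\hbar>0$ define
$$g\star_\hbar h(z)=\pi^{-d}\int_{\mathbb C^d}g(z+\sqrt\hbar\,w)\,h(z+\sqrt\hbar\,\Lambda^{T}\bar w)\,e^{-|w|^2}dw.\tag{5.1}$$

This is a continuous bilinear map on $\mathcal E$, and
$$e^{p\cdot z}\star_\hbar e^{q\cdot z}=e^{\hbar p\cdot\Lambda q}e^{(p+q)\cdot z}.$$
By Fourier inversion, $\star_1=\star$ on $S^\beta_\alpha\subset\mathcal E$ when $\beta<1/2$. Moreover,
$$(g\star h)(R\,\cdot)=g(R\,\cdot)\star_{R^{-2}}h(R\,\cdot).$$

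Suppose that $g(z'+w)=e^{p\cdot w}G(w)$, $h(z''+w)=e^{q\cdot w}H(w)$ and
$$z'+\hbar\Lambda^Tp=z''+\hbar\Lambda q.\tag{5.2}$$
Then
$$(g\star_\hbar h)(z'-\hbar\Lambda q)=e^{-\hbar p\cdot\Lambda q}\,(G\star_\hbar H)(0).\tag{5.3}$$
This is immediate when $G$ and $H$ are exponentials, and exponentials span a dense subspace of $\mathcal E$.

**Proposition 8.** *Let $T_j\to\infty$ and $\hbar_jT_j\to0$. Let $g_j,h_j\in\mathcal E$ satisfy*
$$|g_j(z)|,\ |h_j(z)|\le e^{CT_j(1+|z|^2)}.\tag{5.4}$$
*If $u_j=T_j^{-1}\log|g_j|\to u$ and $v_j=T_j^{-1}\log|h_j|\to v$, then*
$$s_j=T_j^{-1}\log|g_j\star_{\hbar_j}h_j|\to u+v.$$

*Proof.* **Locality and the upper bound.** Fix $\eta>0$ and a compact set of points $z$. By (5.4), the part of (5.1) in which either argument is farther than $\eta$ from $z$ is at most
$$C\exp(C'T_j-c\eta^2/\hbar_j)=O(e^{-LT_j})\quad\text{for every }L.\tag{5.5}$$
Thus the $s_j$ are locally uniformly bounded above. By Hartogs' lemma and upper semicontinuity, every subsequential limit $s$ satisfies $s\le u+v$.

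**Contact points.** We use the sliding-paraboloid argument of Alexandrov, Bakelman and Pucci. Fix a ball $B$. Where $g_j(z)\neq0$, let $\ell_z$ be the real affine function tangent to $u_j$ at $z$. Let $\Gamma_j$ be the set of such $z\in B$ for which
$$u_j(\zeta)\le\ell_z(\zeta)+K|\zeta-z|^2\quad\text{for all }\zeta\in\mathbb C^d.\tag{5.6}$$
We claim that $|\Gamma_j|\ge0.9|B|$ for a large $K$ independent of $j$.

Let $B'$ be the concentric ball of volume $0.9|B|$, and let $2\eta$ be the difference of the radii. For $a\in B'$, local $L^1$ boundedness gives $\max_{|\zeta-a|\le\eta}u_j\ge-C_1$. For large $K$, (5.4) shows that $u_j-K|\cdot-a|^2$ has a global maximum point $z$, and that
$$K|z-a|^2\le K\eta^2+C_2(1+|z-a|^2).$$
Hence $|z-a|<2\eta$ if $K$ is large. So $z\in\Gamma_j$ and $a=z-\nabla u_j(z)/2K$.

On $\Gamma_j$, the Jacobian matrix $I-D^2u_j/2K$ of this map is positive semidefinite. Its trace is $2d$, because $u_j$ is harmonic off the zeros of $g_j$. Its determinant is therefore at most $1$. The area formula gives $|B'|\le|\Gamma_j|$, as claimed.

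**Gradients at contact points.** For $z\in\Gamma_j$, the function $\ell_z+Kr^2-u_j$ is nonnegative on $B(z,r)$. By subharmonicity its mean there is at most $Kr^2$. So the mean of $|u_j-\ell_z|$ on $B(z,r)$ is at most $2Kr^2$.

Taking $r=1$ shows that $\nabla u_j$ is bounded on $\Gamma_j$, uniformly in $j$. For $z,\tilde z\in\Gamma_j$ at distance $r$, we have $B(z,r)\subset B(\tilde z,2r)$. Hence $|\ell_z-\ell_{\tilde z}|$ has mean at most $C_dKr^2$ on $B(z,r)$, and
$$|\nabla u_j(z)-\nabla u_j(\tilde z)|\le C_d'Kr.$$

Let $p_j=\partial g_j/g_j$ be the holomorphic logarithmic gradient. On $\Gamma_j$, its size and its Lipschitz constant are $O(T_j)$. So the map $z\mapsto z+\hbar_j\Lambda^Tp_j(z)$ moves points of $\Gamma_j$ by $o(1)$ and is bi-Lipschitz with constants tending to $1$. The same holds for $z\mapsto z+\hbar_j\Lambda q_j(z)$, where $q_j=\partial h_j/h_j$, on the contact set of $v_j$.

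**The lower bound.** Let $z_0$ be a Lebesgue point of $u$ and $v$, let $\varepsilon>0$, and let $B$ be a sufficiently small ball centred at $z_0$. For large $j$, the points of $\Gamma_j$ where $u_j>u(z_0)-\varepsilon$ have measure at least $0.7|B|$. The analogous statement holds for $v_j$.

The images of these two sets under the two maps above lie in an $o(1)$-neighbourhood of $B$, so they intersect. This gives contact points $z',z''$ satisfying (5.2) with $p=p_j(z')$ and $q=q_j(z'')$.

Put $G_j(w)=g_j(z'+w)e^{-p\cdot w}/g_j(z')$, and define $H_j$ likewise. These functions equal $1$ at $0$, and by (5.6) they are bounded by $e^{KT_j|w|^2}$. By the theorems of Montel and Liouville, $G_j(\sqrt{\hbar_j}\,\cdot)$ and $H_j(\sqrt{\hbar_j}\,\cdot)$ tend to $1$ locally uniformly. Dominated convergence gives $(G_j\star_{\hbar_j}H_j)(0)\to1$.

Since $\hbar_j|p||q|=o(T_j)$, formula (5.3) gives points $z_j\in2B$ with
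$$s_j(z_j)\ge u(z_0)+v(z_0)-2\varepsilon-o(1).$$
So no subsequence of $s_j$ tends to $-\infty$ locally uniformly. For any limit $s$, apply Hartogs' lemma, shrink $B$, and let $\varepsilon\to0$. This gives $s(z_0)\ge u(z_0)+v(z_0)$. Hence $s=u+v$. ∎

**Corollary 9.** *The algebra $(\mathcal E,\star)$ has no zero divisors.*

*Proof.* Given nonzero $g,h$, choose $T_j\ge j$ with $|g|,|h|\le e^{T_j+|z|^2/j}$. Put $R_j^2=jT_j$ and $\hbar_j=R_j^{-2}$. Then $g(R_j\,\cdot)$ and $h(R_j\,\cdot)$ satisfy (5.4). If $g(z_*)\ne0$, then $u_j(z_*/R_j)\to0$, and similarly for $h$. So $u_j$ and $v_j$ converge along a subsequence, and Proposition 8 gives $g\star h\neq0$. ∎

This completes the proof of Theorem 1(c).

## 6. One product does not suffice below $1/2$

The following proposition completes Theorem 1(b).

**Proposition 10.** *Let $d\ge2$, $\beta<1/2$, $S^\beta_\alpha\ne0$, and let $\theta$ be arbitrary. Some element of $S^\beta_\alpha$ is not of the form $g\star h$ with $g,h\in S^\beta_\alpha$.*

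Proposition 8 forces two factors to share the growth of their product. We show that they then have too few degrees of freedom. The count is a metric entropy argument in the tradition of Kolmogorov and Vitushkin.

We use the notation of Section 3 and fix $\sigma'\in(\sigma,2)$. Let $\mathcal K_L$ be the set of entire functions with
$$|g(x+iy)|\le Le^{-|x|^\rho/L+L|y|^\sigma}.$$
These sets are compact in $\mathcal E$, and their union is $S^\beta_\alpha$.

**Lemma 11.** *Let $g_j\to g\neq0$ in $\mathcal K_L$, $R_j\to\infty$ and $T_j\to\infty$. Suppose that $T_j^{-1}\log|g_j(R_j\,\cdot)|\to u$. Then:*

*(i) $u(0)\ge0$;*

*(ii) if $T_j=T(R_j)$, then $u$ is not a real-linear function;*

*(iii) if $T_j/T(R_j)\to\infty$ and $u$ is real-linear, then $u=0$.*

*Proof.* Choose $x_0\in\mathbb R^d$ with $g(x_0)\neq0$. Evaluation at $x_0/R_j$ and Hartogs' lemma give (i).

Suppose $u$ is linear. Fix a real unit vector $e$. Put $G_j(\zeta)=g_j(x_0+\zeta e)$ and $G=\lim G_j$, and write $u(\zeta e)=s\operatorname{Re}\zeta+t\operatorname{Im}\zeta$. By Hartogs' lemma, the subharmonic functions
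$$T_j^{-1}\log|G_j(R_j\zeta)|-u(\zeta e)$$
are at most $o(1)$ on the closed unit disc. They tend to $0$ at the origin. If $s\neq0$, they are at most $-|s|/2+o(1)$ on one of the segments $\pm[1/2,1]$. This contradicts the two-constants theorem in the slit disc, so $s=0$.

On the real axis, $\log|G_j(\tau)|\le C_0-c|\tau|^\rho$ with $C_0\ge0$. Fix a nonreal $\zeta$, and consider harmonic measure at $\zeta$ in the upper or lower half-disc of large radius $R$. The arc has measure $O(1/R)$. On $[-R/2,R/2]$ the density is at least $c_\zeta/(1+\tau^2)$. Since
$$\int_0^{R/2}\frac{\tau^\rho\,d\tau}{1+\tau^2}\asymp \frac{T(R)}R,$$
harmonic majorization of $\log|G_j|-(T_j/R_j)\,t\operatorname{Im}\zeta$ gives
$$\log|G_j(\zeta)|\le C_0+\frac{T_j}{R_j}\big(t\operatorname{Im}\zeta+o(1)\big)-c'_\zeta\frac{T(R_j)}{R_j}.$$

In case (ii), add the inequalities for $\zeta$ and $\bar\zeta$. They show that the entire function $G(\zeta)\overline{G(\bar\zeta)}$ is bounded by $e^{2C_0}$. This is impossible, because it is nonzero at $0$ and tends to $0$ along $\mathbb R$.

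In case (iii), $T_j/R_j\to\infty$. If $t\ne0$, then $G$ vanishes on a half-plane, which is impossible. So $u$ vanishes on every line $\mathbb Ce$, and $u=0$. ∎

### Proof of Proposition 10

Suppose that every element is a product. Let $X$ be the Banach space of entire functions with norm
$$\|f\|_X=\sup_z\frac{|f(z)|}{\prod_l\omega(z_l)}.$$
By Lemma 4, $X\subset S^\beta_\alpha$. Put $f_*(z)=\prod_l\phi(z_l)$ and $\psi(z)=\sum_l\psi_0(z_l)$.

The sets $\mathcal K_L\star\mathcal K_L$ are compact in $\mathcal E$, so they meet $X$ in closed sets. By Baire's theorem, one of them contains a closed ball $\mathcal U\subset X$, with centre $f_0$. Shrink the ball so that $|f(z_*)|\ge c>0$ on it for some point $z_*$. After multiplying by a constant and increasing $L$, we may assume that its radius is $2^{d+2}+1$.

Call $(g,h)\in\mathcal K_L^2$ a *factor pair* if $g\star h\in\mathcal U$. Every sequence of factor pairs has a subsequence converging to a pair of nonzero functions. In particular, the normalized logarithms below cannot tend to $-\infty$ locally uniformly.

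**Step 1: growth of the factors.** We claim that, uniformly over factor pairs,
$$\log|g(z)|,\ \log|h(z)|\le CT(2+|z|).\tag{6.1}$$

Otherwise there are factor pairs $(g_j,h_j)$ and radii $r_j\to\infty$ with $M_j(r_j)/T(r_j)\to\infty$, where
$$M_j(r)=\max_{|z|\le r}\log\max(|g_j|,|h_j|).$$
Let $R_j$ maximize $M_j(r)/r^{\sigma'}$ on $[r_j,\infty)$, and put $T_j=M_j(R_j)=O(R_j^\sigma)$. Since $T(r)/r^{\sigma'}$ eventually decreases, $T_j/T(R_j)\to\infty$.

The functions $u_j=T_j^{-1}\log|g_j(R_j\,\cdot)|$ and $v_j=T_j^{-1}\log|h_j(R_j\,\cdot)|$ are at most $\max(1,|z|^{\sigma'})$. Pass to a subsequence along which the factor pairs converge and $u_j\to u$, $v_j\to v$.

Proposition 8 and Lemma 4(ii) give $u+v\le0$, while $u(0),v(0)\ge0$ by Lemma 11(i). Hence $u+v=0$ and $u(0)=v(0)=0$. So $u$ and $v$ are pluriharmonic of subquadratic growth, and therefore linear. Lemma 11(iii) gives $u=v=0$. This contradicts Hartogs' lemma, because $\max_{|z|\le1}\max(u_j,v_j)=1$. This proves (6.1).

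**Step 2: a large family of products.** For each large $R$, choose $t_R\in\{0,4,\dots,2^{d+2}\}$ such that $|f_0/f_*+t_R|\ge2$ at the $2^d$ points $R(\pm i,\dots,\pm i)$. This is possible because each point excludes at most one value. For each $p$ with $\|p\|_X\le1$, choose a factor pair with
$$f_{R,p}:=f_0+t_Rf_*+p=g_{R,p}\star h_{R,p}.$$

Along every sequence of pairs $(R,p)$ with $R\to\infty$,
$$T(R)^{-1}\log|f_{R,p}(R\,\cdot)|\to\psi.$$
Indeed, by Lemma 4(ii) and Hartogs' lemma, every limit is at most $\psi$ and equals $\psi$ at the points $(\pm i,\dots,\pm i)$. Since $\psi$ is pluriharmonic on $(\mathbb C\setminus\mathbb R)^d$, the maximum principle gives equality on each component of that set.

Put
$$P_{R,p}=T(R)^{-1}\big(\log|g_{R,p}(R\,\cdot)|,\ \log|h_{R,p}(R\,\cdot)|\big).$$
By (6.1), both components are at most $C(1+|z|)^{\sigma'}$. So every sequence with $R\to\infty$ has a convergent subsequence. By a diagonal argument, the set $\mathcal L$ of all limits is compact.

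Let $(u,v)\in\mathcal L$. Proposition 8 gives $u+v=\psi$. Both functions are upper semicontinuous and their sum is continuous, so both are continuous. Lemma 11(i) gives $u(0)=v(0)=0$. By Lemma 11(ii) and the subquadratic bound, neither is pluriharmonic on $\mathbb C^d$.

Pluriharmonicity on a given open set is a closed condition. By compactness there is $r>0$ such that, for every $(u,v)\in\mathcal L$, neither function is pluriharmonic on the open polydisc of radius $r$. Put $I=[-r,r]$.

**Step 3: structure of a limit.** Fix $(u,v)\in\mathcal L$. The matrix of measures $(\partial_l\bar\partial_ku)$ is positive semidefinite. Its diagonal entries are dominated by the measures $\partial_l\bar\partial_l\psi$, which are mutually singular. By Cauchy–Schwarz, the off-diagonal entries vanish.

Differentiating them shows that $\partial_l\bar\partial_lu$ is independent of $z_k$ for $k\ne l$. Thus $\Delta_{z_l}u/2\pi$ is given by a measure $\mu_l$ in the variable $z_l$, with $0\le\mu_l\le\mu$. The corresponding measure for $v$ is $\mu-\mu_l$.

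By the choice of $r$, the numbers $\mu_l(I)/\mu(I)$ are not all $0$ and not all $1$. Since $d\ge2$,
$$\prod_l\mu_l(I)+\prod_l(\mu-\mu_l)(I)<\mu(I)^d.$$
Choose $\tau>0$ and $r<r_1<r_2<r'$ such that, with $I'=[-r',r']$,
$$D:=\prod_l\big(\mu_l(I')+\tau\big)+\prod_l\big((\mu-\mu_l)(I')+\tau\big)<\mu(I)^d.\tag{6.2}$$

**Step 4: finite-rank approximation.** Write $T=T(R)$ and
$$\|G\|_{u,s}=\sup_{\max_l|z_l|\le s}|G(z)|e^{-Tu(z)}.$$
We claim that there is $\delta>0$ with the following property. For large $T$ there is a linear operator $\Pi$, of rank at most $T^d\prod_l(\mu_l(I')+\tau)$, such that for entire $G$
$$\|G-\Pi G\|_{u,r_1}\le e^{-\delta T}\|G\|_{u,r_2}.\tag{6.3}$$

On the polydisc of radius $r'$, write $u=\sum_lU_l(z_l)+\operatorname{Re}Y$, where $Y$ is holomorphic and
$$U_l(\zeta)=\int_{I'}\log|\zeta-t|\,d\mu_l(t).$$
Conjugating by $e^{TY}$, we may assume that $Y=0$, with $G$ now holomorphic on that polydisc.

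Let $\eta>0$. The density of $\mu_l$ is bounded on $I'$. Deleting small neighbourhoods of $\pm r_2$ from this measure therefore changes $U_l$ by at most $\eta$ on $|\zeta|\le r_2$. Approximate the remaining measure weakly by atoms of mass $1/T$ on its support. For large $T$ this gives monic polynomials $Q_l$ of degree at most $T\mu_l(I')$ with
$$T^{-1}\log|Q_l|\le U_l+2\eta\ \text{ on }|\zeta|\le r_1,\qquad T^{-1}\log|Q_l|\ge U_l-2\eta\ \text{ on }|\zeta|=r_2.$$
The first bound is Hartogs' lemma. The second is uniform convergence of potentials off the support.

Interpolate in $z_l$ at the zeros of $\tilde Q_l=\zeta^{\lfloor\tau T\rfloor}Q_l$. Hermite's formula for the remainder is
$$E_lG(\zeta)=\frac{\tilde Q_l(\zeta)}{2\pi i}\oint_{|t|=r_2}\frac{G(t)\,dt}{\tilde Q_l(t)(t-\zeta)}.$$
Its norm, from radius $r_2$ to radius $r_1$ with weight $e^{-TU_l}$, is at most $C(r_1/r_2)^{\tau T}e^{4\eta T}$. For small $\eta$, the operator $\Pi=\prod_l(1-E_l)$ satisfies (6.3).

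The same construction applies to $v$. Take one $\delta$ that works for both.

**Step 5: the volume count.** Let $V_R$ be the span of the functions $\prod_l\phi(z_l)/(z_l-\xi_l)$, where $\xi_1,\dots,\xi_d$ are zeros of $\phi$ in $[-rR,rR]$. Then
$$\dim V_R=(\mu(I)^d+o(1))\,T^d .$$
Give $V_R$ the norm $|p|_R=\|p(R\,\cdot)\|_{\psi,r}$. For $p\in V_R$ we have
$$p(z)=\sum_\xi p(\xi)\prod_l\frac{\phi(z_l)}{\phi'(\xi_l)(z_l-\xi_l)}.$$
Lemma 4 therefore gives $\|p\|_X\le e^{o(T)}|p|_R$. So the unit ball of $X$ contains a ball $B_R$ of $(V_R,|\cdot|_R)$ with radius $e^{-o(T)}$.

Continue with the fixed limit $(u,v)$. By (6.2), choose $\varepsilon>0$ with
$$\delta D<(\delta-3\varepsilon)\mu(I)^d.$$
By Hartogs' lemma, $(u,v)$ has an open neighbourhood $\mathcal N$ with the following property. Whenever $P_{R,p}\in\mathcal N$, the functions $G=g_{R,p}(R\,\cdot)$ and $H=h_{R,p}(R\,\cdot)$ satisfy
$$\|G\|_{u,r_2},\ \|H\|_{v,r_2}\le e^{\varepsilon T}.$$

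In a complex normed space of dimension $k$, a ball of radius $2e^{\varepsilon T}$ can be covered by $(5e^{\delta T})^{2k}$ balls of radius $e^{(\varepsilon-\delta)T}$. By Step 4, the $p\in B_R$ with $P_{R,p}\in\mathcal N$ therefore split into at most $(5e^{\delta T})^{2DT^d}$ classes, such that any two members $p,p'$ of a class satisfy
$$\|G-G'\|_{u,r_1},\ \|H-H'\|_{v,r_1}\le4e^{(\varepsilon-\delta)T}.$$
For such $p,p'$ we have
$$(p-p')(R\,\cdot)=(G-G')\star_{R^{-2}}H+G'\star_{R^{-2}}(H-H').$$

By (6.1), the locality estimate (5.5) applies uniformly to both products. Together with the continuity of $u,v$ and the identity $u+v=\psi$, it gives, for large $R$,
$$|p-p'|_R\le e^{(3\varepsilon-\delta)T}.$$
Consequently the outer volume of $\{p\in B_R:P_{R,p}\in\mathcal N\}$, divided by the volume of $B_R$, is at most
$$\exp\Big(2T^{d+1}\big[\delta D-(\delta-3\varepsilon)\mu(I)^d+o(1)\big]\Big)\longrightarrow0.$$

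Finitely many of the neighbourhoods $\mathcal N$ cover $\mathcal L$. By Step 2, for large $R$ their union contains every $P_{R,p}$. Thus $B_R$ is covered by a fixed finite number of sets whose relative outer volumes tend to zero. This contradiction proves Proposition 10, and with it Theorem 1. ∎

## References

1. M. A. Soloviev, *Star product algebras of test functions*, Theor. Math. Phys. 153 (2007), 1351–1363.
2. M. A. Soloviev, *Spaces of type S as topological algebras under twisted convolution and star product*, Trudy Mat. Inst. Steklova 306 (2019), 235–257.
3. M. A. Soloviev, *Inclusion theorems for the Moyal multiplier algebras of generalized Gelfand–Shilov spaces*, arXiv:2007.13627.
4. J. Toft, A. Khrennikov, B. Nilsson, S. Nordebo, *Decompositions of Gelfand–Shilov kernels into kernels of similar class*, arXiv:1112.4314.
5. Y. Chen, M. Signahl, J. Toft, *Factorizations and singular value estimates of operators with Gelfand–Shilov and Pilipović kernels*, arXiv:1511.06257.
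6. L. A. Rubel, W. A. Squires, B. A. Taylor, *Irreducibility of certain entire functions with applications to harmonic analysis*, Ann. of Math. 108 (1978).
7. J. Dixmier, P. Malliavin, *Factorisations de fonctions et de vecteurs indéfiniment différentiables*, Bull. Sci. Math. 102 (1978).
8. A. Debrouwere, B. Prangoski, J. Vindas, *Factorization in Denjoy–Carleman classes associated to representations of $(\mathbb R^d,+)$*, arXiv:2006.04861.
9. J. Qin, *Twisted convolution with conic support and the parabolic algebra*, arXiv:2611.12631.
10. I. M. Gelfand, G. E. Shilov, *Generalized Functions*, Vol. 2, Academic Press, 1968.
11. L. Hörmander, *Notions of Convexity*, Birkhäuser, 1994.
12. J. Chung, S.-Y. Chung, D. Kim, *Characterizations of the Gelfand–Shilov spaces via Fourier transforms*, Proc. Amer. Math. Soc. 124 (1996), 2101–2108.
13. G. B. Folland, *Harmonic Analysis in Phase Space*, Princeton University Press, 1989.
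14. H. Omori, Y. Maeda, N. Miyazaki, A. Yoshioka, *Deformation quantization of Fréchet–Poisson algebras: convergence of the Moyal product*, in Conférence Moshé Flato 1999, Vol. II, Kluwer, 2000.
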